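\documentclass[11pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{condition}[proposition]{Condition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kc}{\mathcal{K}^{\mathrm{c}}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tv}[1]{\lVert #1\rVert_{\mathrm{TV}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}

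\title{Fast Mixing of DART without Conductance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Labels: \textit{Markov Chain Monte Carlo, Surrogates, Minorisation,
Poincar\'e Inequality}

\begin{abstract}
\noindent
Kutri and Scheichl showed that Delayed Acceptance with Regularisation and
Tempering (DART), a sampler that evaluates no gradients, mixes from a warm
start in $\mc{O}(\kappa\max\{\kappa,d\})$ steps on a strongly log-concave
target of dimension $d$ and condition number $\kappa$. We give a short proof
of their theorem, including the error caused by inexact proposals. A Taylor
estimate shows that, on the bulk of the target, the transition with exact
proposals dominates a fixed multiple of an explicit Gaussian measure. A
smoothing argument, adapted from Andrieu and Power, turns this into decay of
variance. The only result we import is the classical Poincar\'e inequality for
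strongly log-concave measures. The proof applies with or without laziness.
\end{abstract}

\section{Motivation}

Suppose that samples are required from a measure $\Pi$ on $\R^d$ with density
$\pi\propto e^{-f}$, that $f$ is costly to evaluate, and that a cheap
approximation $g$ is at hand. The DART method of Kutri and Scheichl \cite{KS26}
tempers the density $e^{-g}$, localises it around the current state, and uses
an approximate draw from the result as a Metropolis--Hastings proposal. Their
main result, \cite[Theorem~3.4]{KS26}, bounds the mixing time of this chain.

Their proof, which is the only one we know of, follows the conductance analysis
of the Metropolis-adjusted Langevin algorithm in \cite{DCWY19}. It shows that
proposals from nearby states overlap and that proposals are usually accepted.
Both steps involve ratios of intractable normalisation constants, and both are
handled with Harg\'e's convex comparison inequality \cite{Har04}. An
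isoperimetric lemma from \cite{DCWY19} and the $s$-conductance theorem of
\cite{LS93} then give mixing for exact proposals. Moment, concentration and
warmness estimates are taken from \cite{DM19,DCWY19}.

A route that avoids conductance was recently described by Andrieu and Power
\cite[Section~1.3 and Theorem~2]{AP26}. If a chain dominates a smoothing
kernel, one can apply the Poincar\'e inequality of the target to a smoothed
test function and obtain a Poincar\'e inequality for the chain. They apply this
to random walk Metropolis and to chains that dominate a ball walk. To use the
idea for DART, one has to find a smoothing kernel below the DART transition,
although $\nabla g$ is known to approximate $\nabla f$ only on a ball.

\subsection*{Our Contributions}

The theorem proved here is that of \cite{KS26}. What we contribute is a simpler
argument, which differs from the original in three places.

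The first is the main one. On the ball in question, the transition with exact
proposals is bounded below \emph{pointwise} by a constant multiple of a
Gaussian measure centred at a gradient step for $g$
(Lemma~\ref{lem:minorisation}). The proof consists of completing a square and
expanding another. It replaces both the overlap and the acceptance estimates,
and it never compares two normalisation constants.

The second is the passage to mixing (Lemma~\ref{lem:mixing}), where we use the
smoothing idea of \cite{AP26} and prove the version we need. We work on the
ball only, and we compare the smoothed function with its one-step evolution
under the chain. This gives variance decay directly, without reversibility or
laziness. The mass outside the ball enters as an additive remainder, as is
usual for weak Poincar\'e inequalities \cite{RW01,ALPW22}.

The third concerns inexact proposals. We keep the telescoping argument of
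\cite{KS26}, but average the one-step error over $\Pi$. The two estimates that
this requires are already available from the exact case. In summary:
\begin{center}\small
\begin{tabular}{lll}
\toprule
Step & In \cite{KS26} & Here\\
\midrule
Proposal overlap & Pinsker and Harg\'e inequalities & not needed\\
Acceptance & Harg\'e, Stein identity, mode and moment bounds & Taylor estimate\\
Mixing & isoperimetry, $s$-conductance, laziness & Poincar\'e inequality\\
Inexact proposals & cited warmness bound, second ball & same estimates reused\\
\bottomrule
\end{tabular}
\end{center}

Section~\ref{sec:prelim} sets up notation, Section~\ref{sec:dart} describes the
chain and states the theorem, and Section~\ref{sec:proofs} proves it. Two
routine points are dealt with in Appendix~\ref{app:aux}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The Euclidean norm is $|\cdot|$, and $\varphi$ is the density of the standard
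Gaussian measure $\mc{N}(0,\I)$ on $\R^d$. Sets, functions and families of
measures are Borel measurable. For measures, $\nu\le\nu'$ means
$\nu(A)\le\nu'(A)$ for all $A$, and
$\tv{\nu-\nu'}\coloneqq\sup_A|\nu(A)-\nu'(A)|$. The symbol $\Var$ denotes
variance under $\Pi$. A function is \emph{$L$-smooth} if its gradient is
$L$-Lipschitz. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive
constants that are independent of the problem parameters (see
Remark~\ref{rmk:constants}).

\subsection{Markov Chains and Mixing Times}

A chain $T$ with transition measures $\{\mc{T}_x\}_{x\in\R^d}$ maps a measure
$\nu$ to $T\nu\coloneqq\int\mc{T}_x\dd\nu(x)$. This map preserves the order of
measures and does not increase total variation distances. The \emph{lazy
version} of $T$ has transition measures $\frac12\delta_x+\frac12\mc{T}_x$.

\begin{definition}[Mixing Time and Warmness]
The \emph{$\delta$-mixing time} of $T$ from $\mu$ is
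\[
  t_\delta(\mu)\coloneqq\inf\{N\in\mathbb{N}:\tv{T^N\mu-\Pi}<\delta\}.
\]
A probability measure $\mu$ with continuous density is \emph{$\beta$-warm} with
respect to a probability measure $\nu$ if $\mu\le\beta\nu$. Necessarily
$\beta\ge1$.
\end{definition}

\section{Localised Surrogate Transitions}\label{sec:dart}

Given a tempering parameter $\theta\in(0,1]$ and a localisation parameter
$\gamma>0$, let $\Pi_x$ be the probability measure with density
\[
  \pi_x(y)\coloneqq\frac{e^{-V_x(y)}}{N_x},\qquad
  V_x(y)\coloneqq\theta g(y)+\frac\gamma2|y-x|^2,\qquad
  N_x\coloneqq\int e^{-V_x(y)}\dd y.
\]
The \emph{idealised} chain $\hat T$, with transition measures
$\hat{\mc{T}}_x$, draws $y\sim\Pi_x$ and moves from $x$ to $y$ with probability
\begin{equation}\label{eq:alpha}
  \alpha(x,y)\coloneqq
  \min\Big\{1,\frac{\pi(y)\pi_y(x)}{\pi(x)\pi_x(y)}\Big\}
  =\min\Big\{1,\frac{\pi(y)}{\pi(x)}\frac{N_x}{N_y}
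     e^{\theta(g(y)-g(x))}\Big\}.
\end{equation}
Otherwise it stays at $x$. Being a Metropolis--Hastings chain, it satisfies
$\hat T\Pi=\Pi$. The \emph{DART chain} $T$ uses the same function $\alpha$, but
draws $y$ from $\mc{P}_x\coloneqq Q_x^n\mu_x$. This is the law after $n$ steps
of a \emph{root chain} $Q_x$ that is started from a measure $\mu_x$ and leaves
$\Pi_x$ invariant.

\subsection{The Mixing Time Guarantee}

The assumptions below are those of \cite{KS26}. The first describes the two
potentials and the second the root chains.

\begin{condition}\label{cnd:potentials}
The potential $f$ is $\lambda$-strongly convex and $L$-smooth, with minimiser
$x^\star$ and condition number $\kappa\coloneqq L/\lambda$. The surrogate $g$
is $m$-strongly convex and $M$-smooth, with minimiser $\hat x$, and
$0<\lambda\le m\le M\le L$.
\end{condition}

\begin{condition}\label{cnd:root}
Write $\tilde\kappa$ for the supremum of the condition numbers of the
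potentials $V_x$. For some $\omega,\tilde\omega>0$, the implication
\[
  n\gtrsim d^{\omega}\tilde\kappa^{\tilde\omega}
     \log\frac{2\beta_x}{\varepsilon}
  \quad\Longrightarrow\quad
  \tv{Q_x^n\mu_x-\Pi_x}\le\varepsilon
\]
holds whenever $x\in\R^d$, $\varepsilon\in(0,1)$ and $\mu_x$ is $\beta_x$-warm
with respect to $\Pi_x$.
\end{condition}

\begin{theorem}[Kutri and Scheichl]\label{thm:main}
Assume Condition~\ref{cnd:potentials}. Let $\mu$ be $\beta$-warm with respect
to $\Pi$, and let $\delta\in(0,1)$ be such that $\log(2\beta/\delta)\le d$. Let
$\K$ be the closed ball of radius $3\sqrt{d/\lambda}$ about $x^\star$. Assume
that $\hat x\in\K$, together with the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \emph{Gradient fidelity.} The error
  $\eta\coloneqq\sup_{\K}|\nabla f-\nabla g|$ obeys
  $\eta^2\lesssim L\max\{1,\kappa/d\}$.
\item \emph{Localisation.} $\theta=\frac12$ and
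  $\gamma\asymp L\max\{\kappa,d\}$.
\item \emph{Root chain mixing.} Condition~\ref{cnd:root} holds, and
  \[
    \mu_x=\mc{N}\big(x,(2(\gamma+\theta M))^{-1}\I\big),\qquad
    n\gtrsim d^\omega\Big(d+\log\frac\kappa\delta\Big).
  \]
\end{enumerate}
Then both the DART chain and its lazy version satisfy
\begin{equation}\label{eq:main}
  t_\delta(\mu)\lesssim\kappa\max\{\kappa,d\}\log\frac{2\beta}{\delta}.
\end{equation}
\end{theorem}

The first half of the proof also yields \cite[Corollary~3.5]{KS26}.

\begin{corollary}\label{cor:exact}
For the idealised chain, \eqref{eq:main} holds without
assumption~\textup{(iii)}.
\end{corollary}

\begin{remark}\label{rmk:constants}
The constants in (i) and (ii) may be fixed arbitrarily, and the constant in
\eqref{eq:main} depends only on them. As in \cite{KS26}, the constant in (iii)
must be large enough in terms of these and of the constant and the exponent
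$\tilde\omega$ in Condition~\ref{cnd:root}. The proof in \cite{KS26} is carried
out for the lazy chain and takes the constant in (ii) large. We need neither
restriction.
\end{remark}

\section{Proofs}\label{sec:proofs}

Like \cite{KS26}, we treat $\hat T$ first and then regard $T$ as a perturbation
of it. We begin with three statements that concern only the target. Throughout,
$f$ is $\lambda$-strongly convex and $\K$ is the ball of
Theorem~\ref{thm:main}. The first statement is the one result that we cite,
namely the Poincar\'e inequality of Brascamp and Lieb \cite[Theorem~4.1]{BL76},
in its usual form for convex domains (see Appendix~\ref{app:aux}).

\begin{proposition}\label{prp:poincare}
Let $F\colon\R^d\to\R$ be bounded and Lipschitz, and put
$\bar F\coloneqq\Pi(\K)^{-1}\int_\K F\dd\Pi$. Then
\[
  \int_\K(F-\bar F)^2\dd\Pi\le\frac1\lambda\int_\K|\nabla F|^2\dd\Pi.
\]
\end{proposition}

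It gives a mixing bound for any chain whose transitions from $\K$ contain a
Gaussian component. This is our adaptation of the smoothing argument of
\cite{AP26}.

\begin{lemma}\label{lem:mixing}
Let $S$ be a chain with $S\Pi=\Pi$ whose transition measures satisfy
\begin{equation}\label{eq:domination}
  \mc{S}_x\ge c\,\mc{N}(a(x),\sigma^2\I)\qquad\text{for all }x\in\K,
\end{equation}
where $c,\sigma>0$ and $a\colon\R^d\to\R^d$ is $\ell$-Lipschitz. If $\mu$ is
$\beta$-warm with respect to $\Pi$, then for all $N\in\mathbb{N}$,
\[
  \tv{S^N\mu-\Pi}^2\le\beta\big(\Pi(\Kc)+e^{-N/(1+B)}\big),
  \qquad\text{where}\quad
  B\coloneqq\frac2c\Big(1+\frac{\ell^2}{\lambda\sigma^2}\Big).
\]
\end{lemma}

\begin{proof}
For $h\colon\R^d\to[0,1]$, let $h^+(x)\coloneqq\int h\dd\mc{S}_x$. With
$\xi\sim\mc{N}(0,\I)$, define
\[
  H(z)\coloneqq\E\,h(z+\sigma\xi),\qquad F\coloneqq H\circ a,\qquad
  D(x)\coloneqq\E\big[(h(a(x)+\sigma\xi)-h^+(x))^2\big].
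\]
By \eqref{eq:domination} and the invariance of $\Pi$,
\begin{equation}\label{eq:dissipation}
  c\int_\K D\dd\Pi
  \le\iint\big(h(y)-h^+(x)\big)^2\dd\mc{S}_x(y)\dd\Pi(x)
  =\Var h-\Var h^+.
\end{equation}
Differentiating the Gaussian density and using $\E\,\xi=0$ gives
$\nabla H(z)=\sigma^{-1}\E[(h(z+\sigma\xi)-t)\,\xi]$ for every $t\in\R$. In
particular, $H$ and $F$ are Lipschitz. Take $z=a(x)$ and $t=h^+(x)$, pair with
a unit vector and apply Cauchy--Schwarz, to get
$|\nabla H(a(x))|^2\le D(x)/\sigma^2$. The chain rule and Jensen's inequality
now give, respectively,
\begin{equation}\label{eq:smoothing}
  |\nabla F|^2\le\frac{\ell^2}{\sigma^2}D\quad\text{a.e.}
  \qquad\text{and}\qquad (h^+-F)^2\le D.
\end{equation}
Write $p\coloneqq\Pi(\Kc)$. Since $h^+$ and $\bar F$ lie in $[0,1]$,
\begin{align*}
  \Var h^+\le\int(h^+-\bar F)^2\dd\Pi
  &\le p+2\int_\K(h^+-F)^2\dd\Pi+2\int_\K(F-\bar F)^2\dd\Pi\\
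  &\le p+B\,(\Var h-\Var h^+),
\end{align*}
by Proposition~\ref{prp:poincare}, \eqref{eq:smoothing} and
\eqref{eq:dissipation}. Equivalently,
$\Var h^+-p\le\frac{B}{1+B}(\Var h-p)$.

Now let $h_0$ be the indicator of a set $A$, and put $h_{i+1}\coloneqq h_i^+$.
Iterating gives $\Var h_N\le p+e^{-N/(1+B)}$. The mean of $h_N$ is
$(S^N\mu)(A)$ under $\mu$ and $\Pi(A)$ under $\Pi$, so
\[
  \big|(S^N\mu)(A)-\Pi(A)\big|^2
  \le\int\big(h_N-\Pi(A)\big)^2\dd\mu\le\beta\Var h_N.\qedhere
\]
\end{proof}

The mass outside $\K$, and later the error of the root chains, are controlled
by a single exponential moment. We obtain it by a standard dilation argument.

\begin{lemma}\label{lem:moment}
We have $\int e^{\frac49\lambda|x-x^\star|^2}\dd\Pi(x)\le3^d$ and
$\Pi(\Kc)\le(3e^{-4})^d$.
\end{lemma}

\begin{proof}
Translate so that $x^\star=0$. Integrating
$\ip{\nabla f(sx),x}\ge\lambda s|x|^2$ over $s\in[\frac13,1]$ gives
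$f(x)-f(x/3)\ge\frac49\lambda|x|^2$. Hence
\[
  \int e^{\frac49\lambda|x|^2-f(x)}\dd x\le\int e^{-f(x/3)}\dd x
  =3^d\int e^{-f(x)}\dd x.
\]
The second claim follows from the first by Markov's inequality.
\end{proof}

\subsection{A Lower Bound for Localised Surrogate Measures}

From here on we assume the hypotheses of Theorem~\ref{thm:main}. The change of
variables $x\mapsto\sqrt\gamma\,x$ divides each of
$\lambda,m,M,L,\eta^2,\gamma$ by $\gamma$, and carries $\K$, $\Pi_x$ and
$\mu_x$ to their counterparts for the new constants. It leaves condition
numbers, acceptance probabilities, warmness and total variation unchanged.
\emph{We may therefore take $\gamma=1$.} Assumptions (i) and (ii) then give
\begin{equation}\label{eq:scales}
  M\le L\lesssim\frac1d,\qquad \eta^2\lesssim\frac1d,\qquad
  L^2\lesssim\lambda,\qquad \frac1\lambda\asymp\kappa\max\{\kappa,d\}.
\end{equation}
Write $b_x\coloneqq\frac12\nabla g(x)$. Since $b_{\hat x}=0$ and $\hat x\in\K$,
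every $x\in\R^d$ satisfies
\begin{equation}\label{eq:drift}
  |b_x|^2\le\frac{L^2}{4}|x-\hat x|^2\lesssim d+\lambda|x-x^\star|^2.
\end{equation}
The following is the only estimate on the densities $\pi_x$ that we use.
Gaussian envelopes of this kind are familiar from rejection sampling for
restricted Gaussian oracles \cite{LST21}.

\begin{lemma}\label{lem:proposal}
For all $x,u\in\R^d$,
\begin{equation}\label{eq:proposal}
  \pi_x(x+u)\ge e^{-\frac M4|u|^2}\varphi(u+b_x).
\end{equation}
Consequently, $\mu_x=\mc{N}(x,(2+M)^{-1}\I)$ is $\beta_x$-warm with respect to
$\Pi_x$, where $\beta_x\coloneqq(2+M)^{d/2}e^{|b_x|^2}$.
\end{lemma}

\begin{proof}
Fix $x$. By convexity and smoothness, the remainder
$\rho(u)\coloneqq\frac12g(x+u)-\frac12g(x)-\ip{b_x,u}$ satisfies
$0\le\rho(u)\le\frac M4|u|^2$. Completing the square in $V_x$ shows that
\[
  \pi_x(x+u)=\frac{e^{-\rho(u)}\varphi(u+b_x)}
                  {\int e^{-\rho(z)}\varphi(z+b_x)\dd z}.
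\]
The denominator is at most one, which proves \eqref{eq:proposal}. Since
$\frac12|u+b_x|^2\le|u|^2+|b_x|^2$, it follows that
$\pi_x(x+u)\ge\varphi(0)e^{-|b_x|^2}e^{-(1+M/2)|u|^2}$. The density of $\mu_x$
at $x+u$ is $\varphi(0)(2+M)^{d/2}e^{-(1+M/2)|u|^2}$, which gives the second
claim.
\end{proof}

\subsection{Bounding the Density of Accepted Moves}

We now apply \eqref{eq:proposal} to a move and to its reversal. Because
$\theta=\frac12$, each of them contributes half of $\nabla g(x)$, and the two
halves cancel $\nabla f(x)$ up to the error $\eta$. The same cancellation
underlies the square-root locally balanced proposals of \cite{Zan20}.

\begin{lemma}\label{lem:minorisation}
There are $c\gtrsim1$ and $\sigma\gtrsim1$ such that
\[
  \hat{\mc{T}}_x\ge c\,\mc{N}(x-b_x,\sigma^2\I)\qquad\text{for all }x\in\K.
\]
\end{lemma}

\begin{proof}
Let $x\in\K$ and $y\in\R^d$, and put $u\coloneqq y-x$ and $v\coloneqq u+b_x$.
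By \eqref{eq:alpha}, the accepted moves contribute to $\hat{\mc{T}}_x$ the
density
\[
  k_x(y)\coloneqq\alpha(x,y)\pi_x(y)
  =\min\big\{\pi_x(y),\,e^{f(x)-f(y)}\pi_y(x)\big\}.
\]
Applying \eqref{eq:proposal} to both entries gives
\[
  k_x(y)\ge\varphi(v)\,e^{-\frac M4|u|^2-\max\{0,\Delta\}},\qquad
  \Delta\coloneqq f(y)-f(x)+\tfrac12|b_y-u|^2-\tfrac12|u+b_x|^2.
\]
The vector $w\coloneqq b_y-b_x$ satisfies $|w|\le\frac L2|u|$ and, as $g$ is
convex, $\ip{u,w}\ge0$. Expanding the squares and using the smoothness of $f$,
\begin{align*}
  \Delta&=\big(f(y)-f(x)-\ip{\nabla g(x),u}\big)
          -\ip{u,w}+\ip{b_x,w}+\tfrac12|w|^2\\
  &\le\eta|u|+\tfrac L2|u|^2+\tfrac L2|b_x||u|+\tfrac{L^2}{8}|u|^2.
\end{align*}
By \eqref{eq:drift} we have $|b_x|^2\lesssim d$, and therefore
$|u|^2\lesssim d+|v|^2$. Together with \eqref{eq:scales}, this yields
\[
  \frac M4|u|^2+\max\{0,\Delta\}
  \lesssim\frac{|u|}{\sqrt d}+\frac{|u|^2}{d}
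  \lesssim1+\frac{|v|^2}{d}.
\]
Thus $k_x(y)\ge e^{-C(1+|v|^2/d)}\varphi(v)$ for a constant $C>0$. Set
$\sigma\coloneqq(1+2C/d)^{-1/2}$, so that $\sigma^d\ge e^{-C}$. Then
\[
  k_x(y)\ge e^{-C}\varphi(v/\sigma)\ge e^{-2C}\,\sigma^{-d}\varphi(v/\sigma),
\]
and $\sigma^{-d}\varphi(v/\sigma)$ is the density of
$\mc{N}(x-b_x,\sigma^2\I)$ at $y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{The idealised chain.} By Lemma~\ref{lem:minorisation}, we may apply
Lemma~\ref{lem:mixing} to $\hat T$ with $a(x)=x-b_x$ and $\ell=1+L/2$. By
\eqref{eq:scales}, $1+B\lesssim1+1/\lambda\lesssim\kappa\max\{\kappa,d\}$, so
\begin{equation}\label{eq:N}
  N_\delta\coloneqq\Big\lceil2(1+B)\log\frac{4\beta}{\delta}\Big\rceil
  \lesssim\kappa\max\{\kappa,d\}\log\frac{2\beta}{\delta}.
\end{equation}
Since $3e^{-2}<\frac12$ and $e^{-d}\le\delta/(2\beta)$, Lemma~\ref{lem:moment}
gives $\Pi(\Kc)\le\frac12e^{-2d}\le\delta^2/(8\beta^2)$. For every
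$N\ge N_\delta$ we obtain
\begin{equation}\label{eq:ideal}
  \tv{\hat T^N\mu-\Pi}
  \le\Big(\frac{\delta^2}{8\beta}+\frac{\delta^2}{16\beta}\Big)^{1/2}
  <\frac\delta2.
\end{equation}
This did not use (iii), so Corollary~\ref{cor:exact} is proved.

\medskip\noindent
\emph{The DART chain.} Each $V_x$ is $1$-strongly convex and $(1+M/2)$-smooth,
so $\tilde\kappa\lesssim1$. Solving for $\varepsilon$ in
Condition~\ref{cnd:root}, and using Lemma~\ref{lem:proposal} with
\eqref{eq:drift}, we find constants $C_1,C_2\ge1$ such that, for all
$x\in\R^d$,
\[
  \tv{\mc{P}_x-\Pi_x}\le\min\big\{1,\,2\beta_xe^{-n/(C_1d^\omega)}\big\},
  \qquad
  \log(2\beta_x)\le C_2\big(d+\lambda|x-x^\star|^2\big).
\]
The measures $\mc{T}_x$ and $\hat{\mc{T}}_x$ arise from $\mc{P}_x$ and $\Pi_x$
through the same accept--reject step, which cannot increase their distance.
Using $\min\{1,t\}\le t^q$ with $q\coloneqq4/(9C_2)\in(0,1)$, we get
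\begin{equation}\label{eq:gap}
  \tv{\mc{T}_x-\hat{\mc{T}}_x}\le r(x)\coloneqq
  \exp\Big(\frac49d+\frac49\lambda|x-x^\star|^2-\frac{qn}{C_1d^\omega}\Big).
\end{equation}
Telescoping (Lemma~\ref{lem:telescoping}), Lemma~\ref{lem:moment} and
$3e^{4/9}\le e^2$ now give
\[
  \tv{T^{N_\delta}\mu-\hat T^{N_\delta}\mu}
  \le N_\delta\,\beta\int r\dd\Pi
  \le N_\delta\,\beta\exp\Big(2d-\frac{qn}{C_1d^\omega}\Big).
\]
The right-hand side is at most $\delta/2$ as soon as
\[
  n\ge\frac{C_1}{q}\,d^\omega
  \Big(2d+\log\frac{2\beta}{\delta}+\log N_\delta\Big).
\]
Since $\log(2\beta/\delta)\le d$, the bound \eqref{eq:N} gives
$N_\delta\lesssim\kappa^2d^2$. The bracket is therefore
$\lesssim d+\log\kappa$, and (iii) guarantees the requirement on $n$. Adding
\eqref{eq:ideal} yields $\tv{T^{N_\delta}\mu-\Pi}<\delta$. Hence
$t_\delta(\mu)\le N_\delta$, which is \eqref{eq:main}.

Finally, the lazy version of $\hat T$ leaves $\Pi$ invariant and satisfies
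Lemma~\ref{lem:minorisation} with $c/2$ in place of $c$. Making both chains
lazy halves the left-hand side of \eqref{eq:gap}. The same proof therefore
covers the lazy version of $T$. \qed

\appendix
\section{Auxiliary Results}\label{app:aux}

For a probability measure $\nu\propto e^{-U}$ on $\R^d$ with $U\in C^2$ and
$\nabla^2U\succeq\lambda\I$, \cite[Theorem~4.1]{BL76} bounds the variance of a
bounded $C^1$ function $F$ by $\lambda^{-1}\int|\nabla F|^2\dd\nu$. To obtain
the form stated in Proposition~\ref{prp:poincare}, convolve both $F$ and
$f+j\operatorname{dist}(\cdot,\K)^2$ with an even mollifier of radius $1/j$.
The resulting potentials are $\lambda$-strongly convex and at least $f$. As
$j\to\infty$ they tend to $f$ in the interior of $\K$ and to $\infty$ outside
$\K$, so dominated convergence applies.

The telescoping bound below is standard. Versions of it appear in \cite{PS14}
and \cite[Appendix~A]{KS26}.

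\begin{lemma}\label{lem:telescoping}
Suppose that $\hat T\Pi=\Pi$, that $\mu\le\beta\Pi$, and that
$\tv{\mc{T}_x-\hat{\mc{T}}_x}\le r(x)$ for all $x$. Then
$\tv{T^N\mu-\hat T^N\mu}\le N\beta\int r\dd\Pi$ for all $N\in\mathbb{N}$.
\end{lemma}

\begin{proof}
We have $T^N-\hat T^N=\sum_{i=0}^{N-1}T^{N-1-i}(T-\hat T)\hat T^i$. Applied to
$\mu$, the $i$-th summand has total variation at most
$\tv{(T-\hat T)\hat T^i\mu}\le\int r\dd(\hat T^i\mu)$. It remains to note that
$\hat T^i\mu\le\beta\,\hat T^i\Pi=\beta\Pi$.
\end{proof}

\end{document}
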